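# Bruhat chains, pipe dreams and Gröbner degenerations for every ordering of the rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu gave $(n-1)!$ Bruhat chain formulas for the Schubert polynomial of $w\in S_n$, one for each ordering $\gamma$ of $\{1,\dots,n-1\}$, and identified one of them with bumpless pipe dreams. We lift all of these formulas to identities of algebraic cycles. For every term order that is antidiagonal once the rows are listed in the order $\gamma$, the $\gamma$-chains index the components of the Gröbner degeneration of the matrix Schubert variety, with multiplicity. One special case is the conjecture of Hamaker, Pechenik and Weigandt for arbitrary diagonal term orders. We also give a pipe model for every $\gamma$.

## 1. Introduction

Fix $n\ge2$, put $N=[n-1]$, and let $w_0=n\cdots21$. Write $u\lessdot_k v$ if $v=ut_{ab}$ with $a\le k<b$ and $\ell(v)=\ell(u)+1$. The length condition says that $u(a)<u(b)$ and that no value between $u(a)$ and $u(b)$ occupies a position between $a$ and $b$.

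A chain of such covers is an *increasing $k$-chain* if the smaller of the two exchanged values strictly increases along it. Write $u\to_k v$ if there is an increasing $k$-chain from $u$ to $v$, possibly of length $0$. Put
$$F_k(u,v)=\{u(b): b>k,\ u(b)=v(b)\}.$$

For an ordering $\gamma=(\gamma_1,\dots,\gamma_{n-1})$ of $N$, let $\mathrm{Ch}_\gamma(w)$ be the set of sequences
$$C:\quad w=u_0\to_{\gamma_1}u_1\to_{\gamma_2}\cdots\to_{\gamma_{n-1}}u_{n-1}=w_0 .$$
The *diagram* of $C$ is the following subset of $E=N\times[n]$:
$$D(C)=\{(\gamma_s,j): s\in N,\ j\in F_{\gamma_s}(u_{s-1},u_s)\}.$$

Let $\Bbbk$ be any field. The ideal $I_w$ of the matrix Schubert variety is generated by the minors of size $1+\#\{i\le p:w(i)\le q\}$ in the northwest $p\times q$ corner of a generic $n\times n$ matrix $(z_{ij})$, for all $p,q$. It is prime of codimension $\ell(w)$ [F1]. The generators do not involve row $n$, so we work in $\Bbbk[z]=\Bbbk[z_{ij}:(i,j)\in E]$.

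The *cycle* of an ideal $J$ is $[J]=\sum_{\mathfrak p}\operatorname{mult}_{\mathfrak p}(J)\,[V(\mathfrak p)]$. Here $\mathfrak p$ runs over the minimal primes of $J$, and $\operatorname{mult}_{\mathfrak p}(J)$ is the length of $(\Bbbk[z]/J)_{\mathfrak p}$. For $D\subseteq E$, let $L_D=V(z_{ij}:(i,j)\in D)$.

### Previous results

**Chain formulas.** Extending Bergeron and Sottile [BS2], Yu [Y, Cor. 2.9] proved that for every $\gamma$,
$$\mathfrak S_w(x)=\sum_{C\in \mathrm{Ch}_\gamma(w)}\ \prod_{(i,j)\in D(C)}x_i .$$
He conjectured the double version [Y, Conj. 7.1]. Samuel has Pieri and variable-extraction rules for double Schubert polynomials that use the same sets of unmoved values [Sa1, Sa2].

**Pipe models.** There are bijections from $\mathrm{Ch}_\gamma(w)$ to:

- pipe dreams $\mathrm{PD}(w)$, for $\gamma=(1,\dots,n-1)$ ([LS]; [Y, Rem. 2.4]);
- bumpless pipe dreams $\mathrm{BPD}(w)$, for $\gamma=(n-1,\dots,1)$, which is Yu's main theorem [Y, Thm. 3.6, Rem. 3.13];
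- the hybrid pipe dreams of Knutson and Udell [KU], for $2^{n-2}$ orderings $\gamma$ [Y, Thm. 6.7, Lem. 6.8].

These send $D(C)$ to the set of crossing, blank and weighty tiles respectively. We denote those sets by $D(\cdot)$ too. Yu asked for a pipe model for arbitrary $\gamma$.

**Geometry.** For antidiagonal term orders, Knutson and Miller [KM] showed that the initial ideal of $I_w$ is radical, with components indexed by pipe dreams. Hamaker, Pechenik and Weigandt [HPW, Conj. 1.2] conjectured that for *every* diagonal term order the components, counted with multiplicity, are indexed by bumpless pipe dreams.

This was proved for special classes of $w$ [KMY, HPW]. Klein and Weigandt [KW] proved it for all $w$ and a particular family of diagonal orders. Knutson and Zinn-Justin [KZ] relate hybrid pipe dreams to degenerations of the related lower-upper varieties.

### New results

Say that a term order $\prec$ has **type $\gamma$** if
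$$z_{\gamma_a,j'}\,z_{\gamma_b,j}\succ z_{\gamma_a,j}\,z_{\gamma_b,j'}\qquad\text{for all } a<b,\ j<j'. \tag{1}$$
Antidiagonal orders have type $(1,\dots,n-1)$, and diagonal orders have type $(n-1,\dots,1)$. Every type occurs. An example is the lexicographic order $\prec_\gamma$ with
$$z_{\gamma_1,n}\succ\dots\succ z_{\gamma_1,1}\succ z_{\gamma_2,n}\succ\dots\succ z_{\gamma_2,1}\succ\cdots .$$

**Theorem A.** *For every $w\in S_n$, every $\gamma$, and every term order $\prec$ of type $\gamma$,*
$$[\operatorname{in}_\prec I_w]=\sum_{C\in \mathrm{Ch}_\gamma(w)}[L_{D(C)}].$$

Applying the bijections above, and taking multidegrees, gives the following.

**Corollary.**

1. *For every diagonal term order, $[\operatorname{in}_\prec I_w]=\sum_{B\in\mathrm{BPD}(w)}[L_{D(B)}]$. Thus [HPW, Conj. 1.2] holds in full.*
2. *Hybrid pipe dreams, with rows indexed by their labels, describe in the same way the initial cycle for every term order of the corresponding type.*
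3. *For every $\gamma$, $\ \mathfrak S_w(x;y)=\sum_{C\in\mathrm{Ch}_\gamma(w)}\prod_{(i,j)\in D(C)}(x_i-y_j)$. Thus [Y, Conj. 7.1] holds.*

To my knowledge, Theorem A is new for all non-hybrid $\gamma$, and part 1 was open for general diagonal orders. Part 3 on its own is much easier, since it follows quickly from the known Pieri rule (Lemmas 2.1 and 2.2).

Theorem A shows that the initial cycle is the same for all term orders of type $\gamma$. This is false for the initial ideal, already for diagonal orders [HPW, §1].

The next result extends Yu's bijections from $2^{n-2}$ orderings to all $(n-1)!$.

**Theorem B.** *For every $\gamma$, the set $\mathrm{Ch}_\gamma(w)$ is in diagram-preserving bijection with the $\gamma$-pipe dreams of $w$, which are tilings defined by local rules in §5.*

Finally, pipe dreams and bumpless pipe dreams are extreme among all Gröbner degenerations.

**Theorem C.** *Let $\prec$ be any term order, and write $[\operatorname{in}_\prec I_w]=\sum_D m_D[L_D]$. For every rectangle $Q=[a]\times[b]\subseteq E$,*
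$$\sum_{P\in\mathrm{PD}(w)}|D(P)\cap Q|\ \le\ \sum_D m_D\,|D\cap Q|\ \le\sum_{B\in\mathrm{BPD}(w)}|D(B)\cap Q| .$$

The proof of Theorem A rests on one observation. If we degenerate only a subset of the rows, the limit is stable under Borel groups acting on the other rows alone. This determines the cycle for $\prec_\gamma$ (§3). It also shows that this cycle is optimal along every extreme ray of the cone of weights defined by (1), and convexity then gives the result for the whole cone (§4).

## 2. Removing one variable

The single-variable-set form of the branching rule below goes back to [BS1, BS2], and for the double form see [Sa1, Sa2]. We include short proofs in the form we need.

Let $H=\mathbb Z[y_1,\dots,y_n,\xi_1,\dots,\xi_n]/(e_i(\xi)-e_i(y):i\in[n])$, and let $\sigma_u=\mathfrak S_u(\xi;y)\in H$. Let $f|_v$ be the result of substituting $\xi_i=y_{v(i)}$ in $f$. We use the following standard facts; see [M, AF] for the first three.

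**(S1)** If the Lehmer code $(c_1,c_2,\dots)$ of $u$ is weakly decreasing, then $\mathfrak S_u=\prod_i\prod_{j\le c_i}(x_i-y_j)$. Let $\delta_c$ be minus the divided difference in $y_c,y_{c+1}$. Then $\delta_c\mathfrak S_u=\mathfrak S_{s_cu}$ if $c+1$ precedes $c$ in $u$, and $\delta_c\mathfrak S_u=0$ otherwise.

**(S2)** Let $\mathcal M$ be the $\mathbb Z[y]$-span of the monomials dividing $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. The $\mathfrak S_u$, $u\in S_n$, form a basis of $\mathcal M$, and $x\mapsto\xi$ is a module isomorphism $\mathcal M\to H$. An element $f\in H$ is determined by its values $f|_v$. Its $\sigma_{w_0}$-coefficient is
$$\int f=\sum_{v\in S_n}\frac{f|_v}{\prod_{i<j}(y_{v(i)}-y_{v(j)})}.$$

**(S3)** (Monk's rule.) For $p_k=\xi_1+\dots+\xi_k$, we have $p_k\sigma_u=(p_k|_u)\,\sigma_u+\sum_{u\lessdot_kv}\sigma_v$.

**(S4)** (Sottile's Pieri rule [So]; see [Y, Thm. 2.5].) At $y=0$, the product $h_d(\xi_1,\dots,\xi_k)\sigma_u$ is the sum of the $\sigma_v$ with $u\to_kv$ and $\ell(v)=\ell(u)+d$.

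Put $P_k(t)=\prod_{j>k}(t-\xi_j)$ and $Q^k_{uv}(t)=\prod_{j\in F_k(u,v)}(t-y_j)$.

**Lemma 2.1.** $P_k(t)\,\sigma_u=\sum_{u\to_kv}Q^k_{uv}(t)\,\sigma_v$.

*Proof.* Let $c_{uv}\in\mathbb Z[y,t]$ be the coefficient of $\sigma_v$ on the left. It is homogeneous of degree $n-k-m$, where $m=\ell(v)-\ell(u)$.

For any permutation $v'$, the value $p_k|_{v'}$ determines the set $v'([k])$, which determines $P_k(t)|_{v'}$. By Lagrange interpolation, $P_k(t)$ is therefore a polynomial in $p_k$ with coefficients in $\mathbb Q(y)[t]$.

Along a chain $u=v_0\lessdot_k\cdots\lessdot_kv_m=v$, the values $\lambda_i=p_k|_{v_i}$ are distinct. By (S3), the coefficient of $\sigma_v$ in $p_k^r\sigma_u$ is the sum over all such chains of
$$h_{r-m}(\lambda_0,\dots,\lambda_m)=\sum_i\frac{\lambda_i^r}{\prod_{j\ne i}(\lambda_i-\lambda_j)}.$$
Hence
$$c_{uv}=\sum_{\text{chains}}\ \sum_{i=0}^m\frac{P_k(t)|_{v_i}}{\prod_{j\ne i}(\lambda_i-\lambda_j)} .$$

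If there is no chain, then $c_{uv}=0$, as required. Otherwise, note that the entry in a position $b>k$ weakly decreases along each chain. So $u(b)=v(b)=j$ implies $v_i(b)=j$ for all $i$, and then $c_{uv}$ vanishes at $t=y_j$. Thus $Q^k_{uv}$ divides $c_{uv}$.

Each cover changes just one position greater than $k$, so $\deg Q^k_{uv}\ge n-k-m$. Therefore $c_{uv}=\kappa\, Q^k_{uv}$ for an integer $\kappa$. At $y=0$ we have $P_k(1)=\sum_{d\ge0}h_d(\xi_1,\dots,\xi_k)$. By (S4), $\kappa=1$ if $u\to_kv$, and $\kappa=0$ otherwise. ∎

**Lemma 2.2.** $\mathfrak S_u(x;y)=\int\sigma_u\prod_{k\in N}P_k(x_k)$.

*Proof.* Both sides lie in $\mathcal M$, so it suffices to compare them at $x_i=y_{v(i)}$ for each $v\in S_n$. The product $\prod_{i<j}(y_{v(i)}-y_{v'(j)})$ vanishes unless $v'=v$. So the formula for $\int$ gives $\sigma_u|_v$. ∎

Let $R\subseteq N$. Call $u$ **$R$-admissible** if every position $i\notin R$ is a right-to-left maximum, meaning that $u(i)>u(j)$ for all $j>i$.

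Let $u^R\in S_n$ consist of the entries $u(i)$, $i\in R$, in their original order, followed by the remaining values in increasing order. Put
$$\mathfrak S^R_u=\mathfrak S_{u^R}(x_R;y),$$
where $x_R$ lists the $x_i$, $i\in R$, by increasing index. This makes sense because $u^R$ has no descent after position $|R|$.

An $R$-admissible $u$ is determined by $u^R$, since its entries outside $R$ decrease. Every $u$ is $N$-admissible, with $u^N=u$. Only $w_0$ is $\varnothing$-admissible.

**Lemma 2.3.** *Let $T_R(u)=\int\sigma_u\prod_{k\in R}P_k(x_k)$. Then $T_R(u)=\mathfrak S_u^R$ if $u$ is $R$-admissible, and $T_R(u)=0$ otherwise.*

*Proof.* By Lemma 2.2, $T_R(u)$ is the coefficient of $\prod_{i\in N\setminus R}x_i^{n-i}$ in $\mathfrak S_u$. We use downward induction on $\ell(u)$. By (S1), both $T_R(w_0)$ and $\mathfrak S^R_{w_0}$ equal $\prod_{i\in R}\prod_{j\le n-i}(x_i-y_j)$.

For $u\ne w_0$, choose $c$ that precedes $c+1$ in $u$. Put $p=u^{-1}(c)$ and $u'=s_cu$, so that $T_R(u)=\delta_cT_R(u')$. Position $p$ is not a right-to-left maximum of $u$. Any other position is one for $u$ exactly when it is one for $u'$. So $u$ is admissible if and only if $u'$ is admissible and $p\in R$.

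- If $u'$ is not admissible, then $T_R(u')=0$, so $T_R(u)=0$.
- If $u'$ is admissible and $p\in R$, then $c+1$ precedes $c$ in $(u')^R$, and $s_c(u')^R=u^R$. So $T_R(u)=\mathfrak S^R_u$.
- If $u'$ is admissible and $p\notin R$, then $c+1$ lies in the increasing tail of $(u')^R$. So $c$ precedes it, and $T_R(u)=0$. ∎

**Proposition 2.4.** *Let $k\in R$ and $R'=R\setminus\{k\}$. If $u\to_kv$ and $v$ is $R'$-admissible, then $u$ is $R$-admissible. For every $R$-admissible $u$,*
$$\mathfrak S_u^R=\sum_{\substack{u\to_kv\\ v\ R'\text{-admissible}}}Q^k_{uv}(x_k)\,\mathfrak S_v^{R'}. \tag{2}$$

*Proof.* By Lemmas 2.1 and 2.3, the right side of (2) equals $T_R(u)$ for every $u$. At $y=0$, each summand is a nonzero polynomial with nonnegative coefficients. So the sum is empty when $T_R(u)=0$. Both claims now follow from Lemma 2.3. ∎

## 3. Degenerating a set of rows

Extending the field does not change the monomials in an initial ideal, so we assume that $\Bbbk$ is algebraically closed. Call an ideal *pure* if all its minimal primes have the same codimension. We use three standard facts.

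**(G1)** Let $J$ be a pure homogeneous ideal. Take initial ideals with respect to an integer weight vector, a sequence of such vectors, or a term order. Then $\operatorname{in}J$ is pure of the same codimension, and
$$[\operatorname{in}J]=\sum_{\mathfrak p}\operatorname{mult}_{\mathfrak p}(J)\,[\operatorname{in}\mathfrak p].$$

Indeed, for one weight vector, $\operatorname{in}J$ defines the Cartier divisor $t=0$ in the flat Gröbner family [E, Thm. 15.17]. The components of this family are the families of the $\mathfrak p$, with the same multiplicities. Now apply Krull's principal ideal theorem and [F2, Lem. 1.7.2]. Sequences of weights follow by iteration. A term order can be replaced, for finitely many ideals at once, by a single weight vector.

**(G2)** For a positive multigrading, the multidegree $\operatorname{mdeg}$ is additive on cycles of a given dimension, multiplicative on products, and unchanged by passing to an initial ideal. The multidegree of $L_D$ is the product of the degrees of the variables in $D$ [MS, Ch. 8]. Unless stated otherwise, $\deg z_{ij}=x_i-y_j$.

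**(G3)** Let $\mathrm{Mat}_R$ be the space of matrices with row set $R$ and $n$ columns. Let $G_R$ be the connected group generated by row and column scalings, adding a multiple of a row to a later row, and adding a multiple of a column to a later column. Its orbits on $\mathrm{Mat}_R$ are represented by the partial permutation matrices $\pi$. The orbit closure $X_\pi$ has multidegree $\mathfrak S_{\tilde\pi}(x_R;y)$, where $\tilde\pi$ is the shortest permutation extending $\pi$ [MS, Ch. 15].

For $R$-admissible $u$, let $X_u^R$ be the orbit closure of the matrix with ones at $(i,u(i))$, $i\in R$. Its multidegree is $\mathfrak S_u^R$. The ideal of $X^N_w$ is $I_w$.

The terms of top $x$-degree in the polynomials $\operatorname{mdeg}X_\pi$ are distinct single Schubert polynomials. This gives:

**(LI)** The polynomials $\operatorname{mdeg}X_\pi$, for $X_\pi\subseteq\mathrm{Mat}_R$, are linearly independent over $\mathbb Z[y][x_i:i\notin R]$.

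Now let $R=A\sqcup R'$ and $b\in[n]$. The *$A$-degree* of a monomial is the vector $\alpha\in\mathbb N^n$ in which $\alpha_j$ is the total exponent of the variables $z_{ij}$ with $i\in A$. Order the $A$-degrees by comparing the sequences
$$(\alpha_{b+1}+\dots+\alpha_n,\ \alpha_n,\ \alpha_{n-1},\ \dots,\ \alpha_1)$$
lexicographically.

Let $\operatorname{in}_{A,b}g$ be the sum of the terms of $g$ of largest $A$-degree, and define $\operatorname{in}_{A,b}$ of an ideal accordingly. If a term order $\prec$ compares $A$-degrees first in this way, then $\operatorname{in}_\prec\operatorname{in}_{A,b}I=\operatorname{in}_\prec I$.

**Lemma 3.1 (splitting).** *Let $I$ be the ideal of a $G_R$-orbit closure in $\mathrm{Mat}_R=\mathrm{Mat}_A\times \mathrm{Mat}_{R'}$, and let $J=\operatorname{in}_{A,b}I$. Then $J$ is homogeneous for the grading*
$$\deg z_{ij}=x_i-y'_j\quad(i\in A),\qquad \deg z_{ij}=x_i-y_j\quad(i\in R'), \tag{3}$$
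*where $y'$ is a new set of variables. Every irreducible component of $V(J)$ has the form $Y\times X_\pi$. Here $X_\pi\subseteq \mathrm{Mat}_{R'}$ is an orbit closure, and $Y\subseteq\mathrm{Mat}_A$ is stable under row and column scalings.*

*Proof.* The ideal $J$ is homogeneous for row degrees and column degrees because $I$ is. It is homogeneous for $A$-degrees by construction. This proves the first claim.

We next show that $J$ is stable under $G_{R'}$ acting on the second factor only. Scalings preserve $J$ by the first claim. Row operations within $R'$ preserve both $I$ and the $A$-degree, so they preserve $J$.

For column operations, fix $j<j'$ and $c\in\Bbbk$. Let $\varphi$ be the automorphism $z_{ij'}\mapsto z_{ij'}+cz_{ij}$ applied for all $i\in R$. Let $\varphi'$ be the same substitution applied only for $i\in R'$. The map $\varphi'$ preserves $A$-degrees. For $i\in A$, replacing a factor $z_{ij'}$ by $z_{ij}$ strictly lowers the $A$-degree. Hence
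$$\operatorname{in}_{A,b}\varphi(g)=\varphi'(\operatorname{in}_{A,b}g)\qquad\text{for all }g.$$
Since $\varphi(I)=I$, we get $\varphi'(J)\subseteq J$.

The groups involved are connected. So each component $Z$ of $V(J)$ is stable under $G_{R'}$ and under the row and column scalings of $\mathrm{Mat}_A$. Put $Y_\pi=\{M\in\mathrm{Mat}_A:(M,\pi)\in Z\}$. Then $Z=\bigcup_\pi Y_\pi\times X_\pi$ is a finite union of closed sets. Being irreducible, $Z$ equals one of them. ∎

For $F\subseteq[n]$, let $L_{k,F}\subseteq\mathrm{Mat}_{\{k\}}$ be defined by $z_{kj}=0$ for $j\in F$.

**Proposition 3.2 (one row).** *Let $u$ be $R$-admissible, let $k\in R$, and put $R'=R\setminus\{k\}$. Then*
$$[\operatorname{in}_{\{k\},n}I(X_u^R)]=\sum_{\substack{u\to_kv\\ v\ R'\text{-admissible}}}[L_{k,F_k(u,v)}\times X_v^{R'}].$$

*Proof.* An irreducible closed subset of $\Bbbk^n$ that is stable under all coordinate scalings is a coordinate subspace. By Lemma 3.1, the left side is therefore $\sum_{F,\pi}m_{F,\pi}[L_{k,F}\times X_\pi]$ for some integers $m_{F,\pi}\ge0$. By (G1) and (G2),
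$$\mathfrak S_u^R=\sum_\pi\Big(\sum_Fm_{F,\pi}\prod_{j\in F}(x_k-y_j)\Big)\operatorname{mdeg}X_\pi .$$

Compare this with (2), recalling that distinct admissible $v$ give distinct $X_v^{R'}$. By (LI), the inner sum equals $Q^k_{uv}(x_k)$ if $X_\pi=X_v^{R'}$ for some $v$ in (2), and it is $0$ otherwise.

Setting $x_k=1$ and $y=0$ shows that $\sum_Fm_{F,\pi}$ is $1$ in the first case and $0$ in the second. In the first case exactly one $F$ occurs, and unique factorization gives $F=F_k(u,v)$. ∎

**Proposition 3.3.** *Theorem A holds for the lexicographic order $\prec_\gamma$.*

*Proof.* Put $R_s=\{\gamma_{s+1},\dots,\gamma_{n-1}\}$. We claim that for $R_s$-admissible $u$, the lexicographic initial cycle of $X_u^{R_s}$ is $\sum_C[L_{D(C)}]$, where $C$ runs over the sequences $u\to_{\gamma_{s+1}}\cdots\to_{\gamma_{n-1}}w_0$. The case $s=0$ is the proposition.

We use downward induction on $s$. For $s=n-1$ we have $u=w_0$, and the variety is a point.

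For $s<n-1$, put $k=\gamma_{s+1}$. The lexicographic order compares $\{k\}$-degrees first, as in $\operatorname{in}_{\{k\},n}$. By (G1), the initial cycle is the sum of the initial cycles of the varieties $L_{k,F_k(u,v)}\times X_v^{R_{s+1}}$ in Proposition 3.2. Induction describes each of these.

We obtain the sum over the sequences $C$ whose second term is $R_{s+1}$-admissible. Every sequence $C$ has this property, by the first statement of Proposition 2.4 applied repeatedly, starting from $w_0$. ∎

## 4. All term orders of type $\gamma$

Fix $w$. For a term order $\prec$, write
$$[\operatorname{in}_\prec I_w]=\sum_{|D|=\ell(w)}m_D^\prec\,[L_D],\qquad \chi(\prec)=\sum_Dm^\prec_D\,\mathbf 1_D\in\mathbb R^E .$$

Let $\Gamma_\prec$ be the finite set of vectors $\beta-\beta'$ such that $z^\beta$ is the leading monomial of an element of the reduced Gröbner basis of $I_w$, and $z^{\beta'}$ is another monomial of the same element. Call $\omega\in\mathbb R^E$ *compatible* with $\prec$ if $\langle\omega,g\rangle\ge0$ for all $g\in\Gamma_\prec$. Recall that any finite set of strict inequalities between monomials in a term order is induced by a weight vector [E, Ch. 15].

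Up to an affine transformation, the vectors $\chi(\prec)$ are the vertices of the Chow polytope of Kapranov, Sturmfels and Zelevinsky [KSZ]. The next lemma belongs to their theory. We give a direct proof, valid over any field.

**Lemma 4.1.** *Let $\prec$ and $\prec'$ be term orders.*

*(a) If $\omega$ is compatible with $\prec$, then $\langle\omega,\chi(\prec)\rangle\ge\langle\omega,\chi(\prec')\rangle$.*

*(b) If $\chi(\prec)=\chi(\prec')$, then $[\operatorname{in}_\prec I_w]=[\operatorname{in}_{\prec'}I_w]$.*

*Proof.* Let $r=|E|-\ell(w)\ge1$. Let $B_d$ and $B'_d$ be the sets of exponent vectors of the standard monomials of degree $d$ for $\prec$ and $\prec'$.

A Stanley decomposition writes $\bigcup_dB_d$ as a finite disjoint union of sets $\alpha+\mathbb N^{E\setminus D}$ with $|D|\ge\ell(w)$. Each $D$ of size $\ell(w)$ occurs exactly $m_D^\prec$ times. Let $\Delta$ be the standard simplex in $\mathbb R^E$. Let $\mu_D$ be the uniform probability measure on the face of $\Delta$ where the coordinates in $D$ vanish. Riemann sums give, for every continuous function $f$ on $\Delta$,
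$$\lim_{d\to\infty}\frac{(r-1)!}{d^{\,r-1}}\sum_{\alpha\in B_d}f(\alpha/d)=\sum_Dm_D^\prec\int f\,d\mu_D. \tag{4}$$
Since $\sum_Dm^\prec_D=\deg I_w$, for $f=\langle\omega,\cdot\rangle$ this limit is
$$\tfrac1r\,\big\langle\omega,\ (\deg I_w)\mathbf 1_E-\chi(\prec)\big\rangle. \tag{5}$$
The same statements hold for $\prec'$.

Both $B_d$ and $B'_d$ index bases of $(\Bbbk[z]/I_w)_d$. A nonzero term in the determinant of the change of basis gives a bijection $\tau:B'_d\to B_d$ such that $z^{\tau(\alpha)}$ occurs in the $\prec$-normal form of $z^\alpha$. By the division algorithm, $\alpha-\tau(\alpha)$ is a possibly empty sum of elements of $\Gamma_\prec$.

(a) We have $\langle\omega,\alpha-\tau(\alpha)\rangle\ge0$ for all $\alpha\in B'_d$. Sum over $\alpha$ and use (4) and (5).

(b) Choose $\omega$ with $\langle\omega,g\rangle>0$ for all $g\in\Gamma_\prec$. Scale it so that $\langle\omega,g\rangle\ge\|g\|_1$ for all such $g$. Then $\|\alpha-\tau(\alpha)\|_1\le\langle\omega,\alpha-\tau(\alpha)\rangle$. By (4), (5) and the hypothesis,
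$$d^{\,1-r}\sum_{\alpha\in B'_d}\|\alpha/d-\tau(\alpha)/d\|_1\longrightarrow0 .$$
So for every Lipschitz function $f$, the limit (4) is the same for $\prec$ and $\prec'$. Hence $\sum_Dm_D^\prec\mu_D=\sum_Dm_D^{\prec'}\mu_D$. The measures $\mu_D$ are concentrated on pairwise disjoint relatively open faces, so $m_D^\prec=m_D^{\prec'}$ for all $D$. ∎

The elements of a reduced Gröbner basis of $I_w$ are homogeneous in each row and each column. So the indicator vector of a row or a column is compatible with every term order. Lemma 4.1(a) then gives:

**(RC)** The row sums and column sums of $\chi(\prec)$ do not depend on $\prec$.

For $a\in N$ and $b\in[n]$, let $\rho_{ab}\in\mathbb R^E$ be the indicator vector of $\{\gamma_1,\dots,\gamma_a\}\times\{b+1,\dots,n\}$.

**Proposition 4.2.** *For every term order $\prec$, we have $\langle\rho_{ab},\chi(\prec)\rangle\le\langle\rho_{ab},\chi(\prec_\gamma)\rangle$.*

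*Proof.* Put $A=\{\gamma_1,\dots,\gamma_a\}$ and $R'=N\setminus A$. For any term order $\prec$, let $\Phi_\prec$ be the multidegree of $\operatorname{in}_\prec I_w$ in the grading (3):
$$\Phi_\prec=\sum_Dm_D^\prec\prod_{\substack{(i,j)\in D\\ i\in A}}(x_i-y'_j)\prod_{\substack{(i,j)\in D\\ i\in R'}}(x_i-y_j).$$
At $y'=y$ this specializes to $\mathfrak S_w(x;y)$.

Let $\mathcal V$ be the $\mathbb Z[x_A,y']$-span of the polynomials $\operatorname{mdeg}X_\pi\in\mathbb Z[x_{R'},y]$, for $X_\pi\subseteq \mathrm{Mat}_{R'}$. By (LI), the specialization $y'=y$ is injective on $\mathcal V$.

Choose a term order $\prec'$ that first compares $A$-degrees, as in $\operatorname{in}_{A,b}$. The ideal $\operatorname{in}_{A,b}I_w$ is homogeneous for (3), so its multidegree in that grading is $\Phi_{\prec'}$. Its components have the form $Y\times X_\pi$ by Lemma 3.1, and $\operatorname{mdeg}Y\in\mathbb Z[x_A,y']$. Hence $\Phi_{\prec'}\in\mathcal V$.

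Next compute $\Phi_{\prec_\gamma}$ from Proposition 3.3, grouping the chains by their first $a$ steps. By Lemma 2.1, the sum over the remaining steps is $T_{R'}(u_a)$. By Lemma 2.3, this is $0$ or $\operatorname{mdeg}X^{R'}_{u_a}$. Hence $\Phi_{\prec_\gamma}\in\mathcal V$ as well.

These two elements of $\mathcal V$ have the same specialization, so $\Phi_{\prec'}=\Phi_{\prec_\gamma}$.

Now set all $x_i=1$ and all $y_j=0$. Set $y'_j=-\varepsilon$ for $j>b$ and $y'_j=0$ for $j\le b$. Comparing coefficients of $\varepsilon$ gives
$$\langle\rho_{ab},\chi(\prec')\rangle=\langle\rho_{ab},\chi(\prec_\gamma)\rangle .$$
The order $\prec'$ compares $\rho_{ab}$-weights first, so $\rho_{ab}$ is compatible with it. Lemma 4.1(a) finishes the proof. ∎

**Proof of Theorem A.** For $\omega\in\mathbb R^E$, $a\in[n-2]$ and $b\in[n-1]$, put
$$c_{ab}(\omega)=\omega_{\gamma_a,b+1}+\omega_{\gamma_{a+1},b}-\omega_{\gamma_a,b}-\omega_{\gamma_{a+1},b+1}.$$
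Then $c_{ab}(\rho_{a'b'})$ is $1$ if $(a,b)=(a',b')$, and $0$ otherwise. A vector on which all the $c_{ab}$ vanish is a linear combination of row and column indicators. Thus every $\omega$ can be written as
$$\omega=\sum_{a,b}c_{ab}(\omega)\,\rho_{ab}+(\text{a combination of row and column indicators}). \tag{6}$$

Let $\prec$ have type $\gamma$. Choose $\omega$ that is compatible with $\prec$ and induces the finitely many strict inequalities (1). Then every $c_{ab}(\omega)$ is positive.

Put $\eta=\chi(\prec_\gamma)-\chi(\prec)$. By Lemma 4.1(a), (6) and (RC),
$$0\ \ge\ \langle\omega,\eta\rangle=\sum_{a,b}c_{ab}(\omega)\,\langle\rho_{ab},\eta\rangle .$$
Each $\langle\rho_{ab},\eta\rangle$ is nonnegative by Proposition 4.2, so all of them vanish. By (6) and (RC), $\eta$ is orthogonal to all of $\mathbb R^E$. Hence $\eta=0$.

Lemma 4.1(b) now gives $[\operatorname{in}_\prec I_w]=[\operatorname{in}_{\prec_\gamma}I_w]$, and Proposition 3.3 identifies this cycle. ∎

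**Proof of Theorem C.** The middle quantity in the theorem is the sum of the entries of $\chi(\prec)$ over $Q$. By (RC), it equals a constant minus the sum over $[a]\times\{b+1,\dots,n\}$. It also equals a constant plus the sum over $\{a+1,\dots,n-1\}\times\{b+1,\dots,n\}$.

Apply Proposition 4.2 to the first rectangle with $\gamma=(1,\dots,n-1)$, and to the second with $\gamma=(n-1,\dots,1)$. Proposition 3.3 and the bijections recalled in §1 identify the resulting bounds. ∎

## 5. Pipe dreams for every $\gamma$

Fix $k\in N$. In a row of index $k$, pipes with label at most $k$ may move right, and pipes with larger label may move left. Horizontal segments come in pairs.

A *lane* is a pair $(a,b)$ with $1\le a\le k<b\le n$. It represents pipe $a$ moving right alongside pipe $b$ moving left. A *stack* is a finite, possibly empty, list of lanes. We write $\Sigma\cdot(a,b)$ for the stack $\Sigma$ with one lane appended.

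A **$k$-tile** has a label in $[n]$ on its top and bottom sides, and a stack on its left and right sides. It is of one of four kinds.

| kind | top | bottom | left | right |
|---|---|---|---|---|
| straight | $p$ | $p$ | $\Sigma$ | $\Sigma$ |
| open | $a$ | $b$ | $\Sigma$ | $\Sigma\cdot(a,b)$ |
| relay ($b\ne b'$) | $b$ | $b'$ | $\Sigma\cdot(a,b)$ | $\Sigma\cdot(a,b')$ |
| close | $b$ | $a$ | $\Sigma\cdot(a,b)$ | $\Sigma$ |

The pipes are drawn by joining equal labels, so the lanes of $\Sigma$ pass straight across the tile. Every tile must satisfy the following rule.

**Crossing rule.** For each lane $(a'',b'')$ of $\Sigma$, the top label lies outside the interval $[a'',b'']$.

A **$\gamma$-pipe dream of $w$** is an $(n-1)\times n$ array of tiles with matching sides such that:

- row $s$, counted from the top, consists of $\gamma_s$-tiles;
- the stacks on the left and right boundaries are empty;
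- label $i$ appears at the top of column $w(i)$ and at the bottom of column $n+1-i$.

Its *diagram* is the set of pairs $(\gamma_s,j)$ such that the tile in row $s$ and column $j$ is straight, with label greater than $\gamma_s$.

**Proof of Theorem B.** Let $u\in S_n$. Consider a single row of matching $k$-tiles, with empty end stacks and top labels $u^{-1}(1),\dots,u^{-1}(n)$. The top and bottom labels determine the kind of each tile. They then determine the stacks, from left to right.

We show that the possible sequences of bottom labels are exactly $v^{-1}(1),\dots,v^{-1}(n)$ with $u\to_kv$. The straight tiles with label greater than $k$ then lie exactly in the columns of $F_k(u,v)$. The theorem follows by applying this to each row in turn.

*From a row to a chain.* Each occurrence of a lane $(a,b)$ is created in some column $c$ and removed in some column $d>c$. Call $(c,d)$ its arc. The top label in column $d$ is $b$. The arcs have distinct left ends and distinct right ends. Since only the last lane of a stack is ever removed, no two arcs satisfy $c'<c<d'<d$.

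Starting from $u$, exchange the values $c$ and $d$ for each arc $(c,d)$, in order of increasing $c$. Consider the moment just before the exchange for an arc $(c,d)$ with lane $(a,b)$.

No earlier arc has an end in $(c,d]$, so the values in this interval have not moved. Thus $d$ is in position $b$. By the crossing rule, the values strictly between $c$ and $d$ are in positions outside $[a,b]$.

The value $c$ is in position $a$. If tile $c$ is open, this holds because $c$ has not moved. If tile $c$ is a relay, then by induction the exchange for the arc ending at $c$ put it there.

So every exchange is a cover $\lessdot_k$, and the chain is increasing. Reading the table shows that the final position of each value $j$ is the bottom label of tile $j$.

*From a chain to a row.* Suppose step $s$ of an increasing $k$-chain from $u$ to $v$ exchanges values $c_s<d_s$ in positions $a_s\le k<b_s$. We claim that
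$$d_s\notin(c_{s'},d_{s'}]\qquad\text{for all } s<s'. \tag{7}$$

Suppose instead that $c_s<c_{s'}<d_s\le d_{s'}$. After step $s$, the value $d_s$ is in position $a_s\le k$. It can leave that position only as the smaller value of an exchange, so it is still there just before step $s'$. Hence $d_s\ne d_{s'}$, and the cover condition at step $s'$ forces $a_s<a_{s'}$.

Let $e$ be the value in position $a_{s'}$ just before step $s$. Entries in positions at most $k$ weakly increase along the chain, so $e\le c_{s'}<d_s$. Since $a_s<a_{s'}<b_s$, the cover condition at step $s$ forces $e<c_s$. Then $e$ never moves again. This is a contradiction, because position $a_{s'}$ holds $c_{s'}$ just before step $s'$. This proves (7).

Label the tops by $u^{-1}$ and the bottoms by $v^{-1}$. Between columns $j$ and $j+1$, place the lanes $(a_s,b_s)$ with $c_s\le j<d_s$, in order of $s$.

By (7), the $d_s$ are distinct, and a lane that starts or ends in a column is last in its stack there. Also by (7), the values in $(c_s,d_s]$ have not moved before step $s$. So $b_s=u^{-1}(d_s)$, and the cover condition at step $s$ gives the crossing rule for its lane.

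If $d_s=c_{s'}$, then $a_s=a_{s'}$ and $b_s\neq b_{s'}$, and that column holds a relay. A column that is only some $c_s$ holds an open tile. A column that is only some $d_s$ holds a close tile. Every other column holds a straight tile. ∎

**Remark.** For $\gamma=(n-1,\dots,1)$, erase the pipes with label greater than $k$ in the row of index $k$. Let pipe $k$ run to the right boundary instead of leaving through the bottom of that row. After reflecting the array top to bottom, this is the row-by-row construction in [Y, §3] of the first $n-1$ rows of a bumpless pipe dream.

**Example.** Take $w=2143$ and the non-hybrid ordering $\gamma=(2,1,3)$. There are three chains.

| chain | diagram |
|---|---|
| $2143\to_2 2413\to_1 4312\to_3 4321$ | $\{(1,1),(2,3)\}$ |
| $2143\to_2 3412\to_1 4312\to_3 4321$ | $\{(1,1),(1,2)\}$ |
| $2143\to_2 2431\to_1 4321\to_3 4321$ | $\{(1,1),(3,1)\}$ |

The first row of the second $\gamma$-pipe dream contains the two-lane stack $(2,3)\cdot(1,4)$.

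The ideal $I_w$ is generated by $z_{11}$ and the northwest $3\times3$ determinant. For any term order of type $\gamma$, its initial ideal is $(z_{11},\,z_{23}z_{12}z_{31})$. The three components of this ideal are the $L_D$ for the three diagrams above.
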